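\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\fin}{\mathsf{finish}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\U}{\mathcal{U}}

\title{Earliest query answering with subtree equality\\ in constant time per tag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An earliest streaming evaluator reports each node of a document at the first moment when no continuation of the stream can change its status. This is known to be possible with constant update time for unary queries in monadic second-order logic (MSO). Filters in JSONPath, however, can test subtrees for equality, which no finite automaton can do. We show that constant update time survives such tests. For every unary MSO query with equality tests between named siblings, and more generally between subtrees reached by non-overlapping paths, a deterministic algorithm spends constant worst-case time per tag and returns a constant-delay iterator over the nodes that have just been decided. The compared subtrees can be arbitrarily large and can contain further tests. This answers a question of Gienieczko, Mu\~noz, Murlak, and Paperman. Neither of the two conditions defining non-overlapping paths can be dropped: without the first, earliest answering can be uncomputable, and without the second, it can be as hard as finding cliques. The memory used is worst-case optimal up to a logarithmic factor.
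\end{abstract}

\section{Introduction}\label{sec:intro}

Large JSON and XML documents are often queried as they arrive, one tag at a time. The best latency one can ask for in this setting is \textbf{earliest query answering}~\cite{berlea,gnt}: a node is returned, or rejected, as soon as all completions of the current prefix agree on it. Gienieczko, Mu\~noz, Murlak, and Paperman~\cite{gmmp} recently achieved this with constant update time for all unary queries in monadic second-order logic (MSO).

Practical filters are not all expressible in MSO. The JSONPath standard~\cite{rfc} allows a query such as \texttt{\$..[?@.old == @.new]}, which tests two subtrees for \textbf{equality} at every node of the document. The last open problem of~\cite{gmmp} asks for fragments with such tests that can still be answered earliest with constant update time, or for a proof that the tests must cost memory or latency.

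It is not enough to treat a test as unknown until its arguments have been compared. Consider the query ``if the children $a$ and $b$ of the root have equal subtrees, then $x$ has a next sibling''. While $b$ is being read and still agrees with $a$, a node inside $b$ is already a certain answer if its copy inside $a$ has a next sibling. The evaluator must therefore reason about the \emph{unread} part of the would-be copy. It must also \emph{count}. If a schema leaves two ways to finish $b$, and each of them repeats an earlier sibling, then $b$ is certain to be a duplicate although no single test is decided. Finally, tests \emph{nest}. In a complete binary tree with $n$ nodes, a single tag can take part in $\Theta(\log n)$ unfinished comparisons, so constant time does not suffice even to visit them.

\paragraph{Our contribution}
We give \textbf{a deterministic earliest algorithm with constant worst-case update time for unary MSO queries with subtree equality tests along non-overlapping paths}. This class contains all tests between named children of a node, which are the unranked counterpart of the constraints of Bogaert and Tison~\cite{bt}. It also contains deeper tests such as \texttt{@.billing.address == @.shipping.address}. Tests can be used under any quantifiers and negations, at any depth, and inside subtrees that are themselves compared.

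Two ideas drive the algorithm. First, as long as a subtree copies an earlier one, we know how the stream will go on if the copying continues. We can thus prepare, ahead of the stream, the response to every possible deviation, and all these responses together take only linear time to compute. Second, a comparison nested inside an unfinished copy has been seen before, in the original. It therefore suffices to work on the outermost unfinished comparison, because the work for all the others has already been done.

We also prove \textbf{three lower bounds}. The single test \texttt{@.h.v == @.v.h} can make earliest answering uncomputable. Tests that pass a value from parent to child can make it as hard as the $k$-clique problem. And one test between siblings already forces linear memory, even for randomized algorithms on documents of depth three.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} defines the problem and states the results. Section~\ref{sec:warmup} shows how to recognize certain answers when time is not an issue. Section~\ref{sec:main} gives the constant-time algorithm, using a data structure that is implemented in Section~\ref{sec:ds}. The lower bounds are in Section~\ref{sec:lower}. We end with related work (Section~\ref{sec:related}) and open questions (Section~\ref{sec:concl}).

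\section{Preliminaries and Problem statement}\label{sec:prelim}

\paragraph{Forests and encodings}
As in~\cite{gmmp}, documents are ordered unranked forests over a finite alphabet $\Sigma$, written with opening tags $a\langle$ for $a\in\Sigma$ and a closing tag $\rangle$. We identify a forest with this encoding. Strings and numbers can be spelled out as sequences of leaves.

A \emph{content} is a forest followed by one extra closing tag. No content is a proper prefix of another. The input stream is a content, whose last tag marks the end and closes a \emph{virtual root}. A \emph{prefix} is a prefix of a content, and it is \emph{open} if it is not a content itself. We write $w[i,j]$ for the factor of $w$ from position $i$ to position $j$.

A node is named by the position of its opening tag, and the virtual root is node $0$. The content $c(x)$ of a closed node $x$ consists of the tags after position $x$, up to and including the tag that closes $x$. The open nodes of an open prefix are written $x_0=0,x_1,\dots,x_d$, from top to bottom.

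\paragraph{Comparisons}
For a node $x$, let $x.\varepsilon=x$, and let $x.pa$ be the first child of $x.p$ labeled $a$, if there is one. Fix a finite set $P\subseteq\Sigma^+$ of \emph{paths}, all of length at most $m$. The logic $\MSO[P]$ extends MSO over forests with atoms
\[ x.p\approx x.q \qquad (p,q\in P), \]
which say that $x.p$ and $x.q$ exist and have the same content. We call $P$ \emph{non-overlapping} if the following two conditions hold.
\begin{itemize}
\item[(N1)] If $p\in P$ and $q'$ is a nonempty proper prefix of a path in $P$, then neither of $p,q'$ is a suffix of the other.
\item[(N2)] No path in $P$ is a proper suffix of another.
\end{itemize}
Every set of paths of length one is non-overlapping.

A node $y=x.p$ with $p\in P$ is \emph{compared}; its \emph{base} is $x$, which may be the virtual root, and its \emph{path} is $p$. The \emph{partners} of $y$ are the earlier compared nodes with the same base. The \emph{profile} of $y$ is the set of paths of those partners whose content equals $c(y)$. Nodes that are not compared have no partners and the empty profile.

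\begin{lemma}\label{lem:local}
Let $P$ be non-overlapping and let $y$ be compared. Then $y$ has a unique base and path, and $y$ is not of the form $x.q'$ for a nonempty proper prefix $q'$ of a path. The partners of $y$ are closed before $y$ is opened. Every compared proper descendant of $y$ has its base in the subtree of $y$, including $y$ itself.
\end{lemma}
\begin{proof}
If $x.p=x'.p'$, then one of $p,p'$ is a suffix of the other. The first two claims thus follow from (N2) and (N1). By the second claim, $y$ never lies strictly between a compared node and its base, which gives the other two.
\end{proof}

We refer to the following consequence as \emph{locality}: the compared nodes, partners, and profiles strictly inside a compared node $y$ are the same as when $c(y)$ is read as a stream of its own.

\paragraph{Automata model}
Once each node is annotated with its profile, the atoms $x.p\approx x.q$ become MSO-definable. By the equivalence of MSO and tree automata~\cite{tw,tata}, a query $\varphi(x)$ is therefore given by a finite set $H$ of \emph{values}, elements $h_0,\check h_0\in H$, a set $\mathsf{Final}\subseteq H$, and a function
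\[ \delta\colon H\times\Sigma\times 2^P\times H\to H . \]
Let $v$ be a node, called the \emph{mark}, or let $v=\bot$ for no mark. To compute $\val_v(x)$, start from $g=\check h_0$ if $x=v$, and from $g=h_0$ otherwise. Then, for each child $y$ of $x$ from left to right, with label $a$ and profile $e$, replace $g$ by $\delta(g,a,e,\val_v(y))$. A node $v$ is an answer iff $\val_v(0)\in\mathsf{Final}$. We arrange that node $0$ is never an answer. The \emph{value} of a node $x$ is $\val_\bot(x)$. By locality, the value of a compared node depends only on its content, so we also speak of the value of a content.

\paragraph{Earliest query answering}
A node $v\neq0$ of a prefix $w$ is a \emph{definite answer} if it is an answer in every content extending $w$, and a \emph{definite nonanswer} if it is an answer in none. After each tag, an \emph{earliest algorithm} returns two iterators, one over the nodes that have just become definite answers and one over those that have just become definite nonanswers. Its \emph{update time} is the worst-case time between reading the tag and returning the iterators. Its \emph{delay} is the time an iterator needs to produce its next node, without repetitions, or to report that none is left. We use the RAM model with registers of $\Theta(\log n)$ bits. Constants may depend on $P$ and $\varphi$.

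\begin{theorem}[Main result]\label{thm:main}
Given a non-overlapping set $P$ and a formula $\varphi(x)$ of $\MSO[P]$, one can construct a deterministic earliest algorithm for $\varphi$ that
\begin{itemize}
\item has constant worst-case update time,
\item has constant delay,
\item and uses $O(n)$ registers after reading $n$ tags.
\end{itemize}
\end{theorem}

The bounds hold whether or not the iterators are ever run. If the input is promised to satisfy a schema $\psi$ in $\MSO[P]$, then applying the theorem to $\psi\to\varphi$ and to $\psi\to\neg\varphi$ gives earliest answers relative to the schema.

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item For $P=\{\mathsf{hv},\mathsf{vh}\}$, which satisfies (N2), some query in $\MSO[P]$ has no earliest algorithm, whatever the running time.
\item For each $k\ge3$ there are a set $P_k$ satisfying (N1) and a query in $\MSO[P_k]$ with the following property. An earliest algorithm with update time and delay $O(n^c)$ after $n$ tags decides $k$-clique on graphs with $V$ vertices in time $O(V^{2c+3})$. Hence, under the exponential time hypothesis, no exponent $c$ works for all $k$.
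\item Every earliest algorithm for $\neg(x.a\approx x.b)$ needs $\Omega(n)$ bits on inputs of length $n$ and depth three, even if it is randomized and may fail with probability $1/3$.
\end{enumerate}
\end{theorem}

In particular, there is a sharp threshold in the length of paths. With paths of length one, every query can be answered earliest in constant time per tag. With paths of length two, some queries cannot be answered earliest at all.

In Sections~\ref{sec:warmup}--\ref{sec:ds}, $P$ is non-overlapping. We only treat answers, since nonanswers are handled by a second copy of the algorithm running on $\neg\varphi$.

\section{Warmup: Recognizing definite answers}\label{sec:warmup}

An open node $x$ is \emph{live} in a prefix $w$ if the part of $w$ after position $x$ is a prefix of $c(y)$ for some partner $y$ of $x$. We then call $(x,y)$ a \emph{live match}. An open node that is not live will get the empty profile in every completion. In this section we show that the possible futures of $w$ are described by a finite amount of information per open node, corrected by at most one exceptional completion per live match.

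\paragraph{States}
The \emph{record} of an open node $x$ says, for each nonempty prefix $p$ of a path, whether $x.p$ is absent, open, or closed. For each closed $x.p$ with $p\in P$, it also gives the value and the profile. The \emph{window} of an open prefix $w$ is the sequence of records of $x_k,\dots,x_d$, where $k$ is the largest of $0$, $d-m$, and the indices $i$ such that $x_i$ is compared.

The \emph{state} $\st(w,v)$ is the triple $(\text{window},h,g)$, where $h$ and $g$ are the values $\val_\bot(x_d)$ and $\val_v(x_d)$ computed over the children of $x_d$ read so far. If $v$ is not yet a node of $w$, we put $\st(w,v)=\st(w,\bot)$. States range over a finite set $Q$. By locality, states inside a compared node are the same as when its content is read as a stream of its own.

\begin{lemma}\label{lem:step}
There are computable functions $\opn$ and $\cls$ such that
\begin{align*}
\st(w\,a\langle\,,v)&=\opn\big(\st(w,v),\,a,\,[v=|w|+1]\big),\\
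\st(w\,\rangle\,,v)&=\cls\big(\st(w',v),\,a,\,e,\,\st(w,v)\big).
\end{align*}
In the second line, the tag closes a node $y\ne0$ with label $a$ and profile $e$, and $w'=w[1,y-1]$. Moreover, $\st(w',v)$ and $a$ determine whether $y$ is compared, and they determine the paths, values, and profiles of its partners. If $y$ is compared, then $\cls$ ignores the window of its last argument.
\end{lemma}
\begin{proof}
The components $h$ and $g$ are initialized or updated by the automaton, so only windows need attention. A new node labeled $a$ equals $x_i.pa$ iff $x_i.p=x_d$ and $x_i.pa$ was absent. If $pa$ is a prefix of a path, then $i>d-m$, and by Lemma~\ref{lem:local} none of $x_{i+1},\dots,x_d$ is compared. Hence all affected records are in the window, including that of the base of the new node. This gives $\opn$ and the claim about partners.

After $y=x_d$ is closed, the window covers the same nodes as at $w'$. If $y$ is compared, no proper descendant of $y$ appears in the records of these nodes, so it suffices to add $y$ to the records at $w'$. Otherwise we take the records from the window of $w$ and mark $y$ as closed. The only one that can be missing is that of $x_{d-m-1}$, and it has not changed since $w'$.
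\end{proof}

This is not a finite-state description of the query, because the profile $e$ has to be supplied from outside. Still, states determine how many futures of each kind there are. Let $\Ninf=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$.

\begin{lemma}\label{lem:count}
There is a computable table $N\colon Q\times Q\to\Ninf$ such that, for all open prefixes $w$, marks $v$, and states $q'$, the number of forests $f$ with $\st(wf,v)=q'$ is $N(\st(w,v),q')$. Here $v$ is a node of $w$ or $\bot$.
\end{lemma}
\begin{proof}
Let $\nu_h\in\Ninf$ be the number of contents of value $h$. Call a node of $f$ \emph{outer} if it is compared in $wf$ and has no compared proper ancestor in $f$. The \emph{skeleton} of $f$ is obtained by deleting the proper descendants of the outer nodes and decorating each outer node with its value and profile. By Lemma~\ref{lem:step}, the skeleton and $q=\st(w,v)$ determine all states outside the deleted parts, including $\st(wf,v)$.

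To count the forests with a given skeleton, choose the contents of the outer nodes from left to right. Consider an outer node decorated with $(h,e)$. If $e=\emptyset$, there are $\nu_h-k$ choices, where $k<|P|$ is the number of distinct contents of value $h$ among its partners. If $e\neq\emptyset$, there is one choice when $e$ describes a maximal class of equal partners of value $h$, and no choice otherwise. These numbers depend only on the values and profiles of the partners. Their product, the \emph{weight} of the skeleton, thus depends only on $q$ and the skeleton. Let $N(q,q')$ be the total weight of the skeletons leading from $q$ to $q'$.

It remains to compute $N$; this is needed only to make the construction of the algorithm effective. The skeletons of nonzero weight from $q$ to $q'$ form a context-free language, by Lemma~\ref{lem:step}. So, given $\nu$, we can test whether there are infinitely many, and add up their weights if not.

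To find $\nu$, we count up to a threshold, in the spirit of~\cite{bt}. For $\nu'\in\Ninf^H$, let $\Phi(\nu')_h$ be the total weight of the skeletons of whole contents of value $h$, with $\nu'$ in place of $\nu$ and negative factors replaced by $0$. The map $\Phi$ is monotone and computable. By induction, $\Phi^i(0)$ counts the contents without a chain of $i$ nested compared nodes, so $\nu=\sup_i\Phi^i(0)$. A nonzero weight that has a factor $\nu'_h-k$ also has the factor $\nu'_h$. Hence, for $K>|P|$, the vector $\min(\Phi(\nu'),K)$ depends only on $\min(\nu',K)$, and we obtain $\min(\nu,K)$ by iterating until the truncated vector repeats. This tells us which skeletons have nonzero weight. Draw an edge $h\to h'$ if such a skeleton of value $h$ has an outer node of value $h'$. Any content of value $h'$ can be placed at that node. Therefore $\nu_h=\infty$ iff $h$ can reach a cycle or a value with infinitely many such skeletons. The finite entries are found by increasing $K$.
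\end{proof}

\paragraph{Outcomes}
The \emph{outcome} of a node $x$ in a content, for a mark $v$, is the pair consisting of the state just before $x$ is closed and the profile of $x$. Outcomes range over $\U=Q\times2^P$. For a prefix $w$, let $\Out_x(w,v)\subseteq\U$ be the set of outcomes of $x$ in all contents extending $w$, and write $\Out$ for $\Out_0$. Let $\Acc$ be the set of outcomes whose component $g$ is in $\mathsf{Final}$. Then
\[ v \text{ is a definite answer for } w \iff \Out(w,v)\subseteq\Acc . \]
Later we will read the content of a compared node as a stream of its own. The root of this stream then inherits the partners of that node, so it can be live and can have a nonempty profile. The rest of this section applies to such streams as well.

\paragraph{Groups and colors}
Fix an open prefix $w$. Let $a_i$ be the label of $x_i$. Put $\tau_i=x_{i+1}-1$ for $i<d$, put $\tau_d=|w|$, and let $s_i^v=\st(w[1,\tau_i],v)$. The \emph{level} of a node $v$ is the largest $i$ such that $v$ is in the subtree of $x_i$. Note that $s_i^v=s_i^\bot$ unless $v$ has level $i$. The \emph{group} $G(i,q)$ consists of the nodes $v$ of level $i$ with $s_i^v=q$. For $S\subseteq\U$ define
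\[ \up_i^v(S)=\big\{(q',\emptyset)\ \big|\ (q,e)\in S,\ N\big(\cls(s_{i-1}^v,a_i,e,q),q'\big)>0\big\}. \]
The \emph{color} of $v$ at level $j$ is the function $\kappa_j^v=\up_1^v\circ\dots\circ\up_j^v$. There are finitely many colors, and they preserve unions. If $v\ge x_j$, then $\kappa_j^v=\kappa_j^\bot$. If $v<x_j$, that is, if $v$ has level less than $j$, then the outcome of $x_j$ for $v$ is the same as for $\bot$. Let $C(j,\kappa)$ be the set of nodes $v<x_j$ with $\kappa_j^v=\kappa$.

\begin{lemma}\label{lem:color}
Suppose that none of $x_0,\dots,x_{j-1}$ is live in $w$. Let $w'$ be $w$, or $w$ followed by one tag. If $v$ is a node of $w'$ or $\bot$, then
\[ \Out(w',v)=\kappa_j^v\big(\Out_{x_j}(w',v)\big). \]
\end{lemma}
\begin{proof}
Let $1\le i\le j$. However $x_i$ is completed, an arbitrary forest can follow before $x_{i-1}$ is closed, and the profile of $x_{i-1}$ will be empty. Lemmas~\ref{lem:step} and~\ref{lem:count} give $\Out_{x_{i-1}}(w',v)=\up_i^v(\Out_{x_i}(w',v))$.
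\end{proof}

\paragraph{The stack}
We represent nonempty sets of nodes by the gates of a \emph{union circuit}. A gate is either a leaf holding one node or the disjoint union of two older gates, and it is never modified. Each gate $\Gamma$ points to its leftmost leaf $\first(\Gamma)$, and $\rgt(\Gamma)$ denotes its right child. To enumerate $\Gamma$ with constant delay, output $\first(\Gamma)$, and then output $\first(\rgt(\Gamma'))$ for each union gate $\Gamma'$ reachable from $\Gamma$, in preorder.

For each open node $x_i$, the \emph{stack} holds $x_i$, $a_i$, $s_i^\bot$, $\kappa_i^\bot$, the existing nodes $x_i.p$ for prefixes $p$ of paths, and gates for the nonempty sets $G(i,q)$ and $C(i,\kappa)$. It is updated in constant time per tag, provided that the profile of a node is supplied when it is closed.
\begin{itemize}
\item When $x_{d+1}$ is opened, it is the only node of its level. All members of a set $C(d,\kappa)$ or $G(d,q)$ have the same color at level $d+1$, so the sets $C(d+1,\cdot)$ are unions of these sets.
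\item When $x_d$ is closed with profile $e$, the members of $G(d-1,q)$ get the state $\cls(q,a_d,e,s_d^\bot)$ and those of $G(d,q)$ get $\cls(s_{d-1}^\bot,a_d,e,q)$. The new groups of level $d-1$ are the corresponding unions.
\end{itemize}
The stack is kept in an array, and the last update can be undone in constant time.

\paragraph{The archive}
We store all tags and, for each node, its depth, path, and partners. For a closed node we also store its closing position and its outcome for $\bot$. In addition, the archive supports the following query. Suppose that $x$ was the deepest open node after position $\tau$ and has since been closed. Then $\fin_\tau(g)$ is the value reached from $g\in H$ by processing the children of $x$ after position $\tau$, without a mark.

This takes constant time per tag and per query with the tape construction of Boja\'nczyk and Parys~\cite{bp}. Each open node has $|H|$ threads, numbered $1,\dots,|H|$ and holding pairwise distinct values. When a child is closed, the value of each thread is advanced by $\delta$. Among threads that collide, the one with the least number continues, and the others end with a pointer to it. New threads are then started with the freed numbers and the unoccupied values. At each position we store which thread holds which value. To answer a query, follow the pointers from the thread that held $g$ at $\tau$, and return the value of the last thread. Numbers decrease along pointers, so this takes fewer than $|H|$ steps. Archived data inside a closed node never changes.

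\medskip
We can now take live matches into account.

\begin{lemma}\label{lem:exact}
Suppose we have the stack for an open prefix $w$, a level $j\le d$, and the set $M$ of all live matches $(x_i,y)$ with $i\ge j$, where the nodes $y$ are archived. Then $\Out_{x_j}(w,v)$ is the same for all $v$ in a group. It can be computed for $v=\bot$ and for all nonempty groups of level at least $j$ in total time
\[ O\Big((d-j+1)+\sum_{(x_i,y)\in M}(d-i+1)\Big). \]
\end{lemma}
\begin{proof}
An \emph{$i$-completion} is a word $f_d\rangle f_{d-1}\rangle\cdots f_i\rangle$, where $f_d,\dots,f_i$ are forests. Let the vector $\mu_i^v\in\Ninf^{\U}$ count the $i$-completions of $w$ by the outcome of $x_i$ for $v$. Let $\tilde\mu_i^v$ count them in the same way, but with the profile of $x_i$ replaced by $\emptyset$. By Lemmas~\ref{lem:step} and~\ref{lem:count},
\[ \tilde\mu_d^v(q,\emptyset)=N(s_d^v,q)\qquad\text{and}\qquad\tilde\mu_{i-1}^v=U_i^v\,\mu_i^v, \]
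where the matrix $U_i^v$ has the entry $N(\cls(s_{i-1}^v,a_i,e,q),q')$ in row $(q',\emptyset)$ and column $(q,e)$, and zeros in all other rows.

The vector $\mu_i^v$ is obtained from $\tilde\mu_i^v$ by \emph{corrections}. For each distinct content $t=c(y)$ with $(x_i,y)\in M$, exactly one $i$-completion gives $c(x_i)=t$. If its outcome is $(q,e)$, we move one unit from $(q,\emptyset)$ to $(q,e)$. All other $i$-completions give the empty profile.

\emph{Finding the corrections.} The set $e$ is determined by the archived profiles of the partners of $x_i$. By locality, the window and the component $h$ of $q$ are those in the archived outcome of $y$. The last component of $q$ equals $h$ unless $v$ has some level $l\ge i$. To handle that case, write $\bar\tau=y+\tau-x_i$ for the copy of position $\tau$ in $y$. We compute the functions $\Lambda_l\colon H\to H$ that map the marked value of $x_l$ to the marked value of $x_i$ in this completion:
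\[ \Lambda_i=\mathrm{id},\qquad \Lambda_{l+1}(g)=\Lambda_l\big(\fin_{\rho}\big(\delta(h_l,a_{l+1},e_{l+1},g)\big)\big). \]
Here $\rho$ and $e_{l+1}$ are the closing position and the profile of the archived node $\bar x_{l+1}$, and $h_l$ is the unmarked value in $s_l^\bot$. If $v$ has level $l$ and $s_l^v$ has last component $g$, then the last component of $q$ is $\Lambda_l(\fin_{\bar\tau_l}(g))$. This takes time $O(d-i+1)$ per match for all groups together. Nothing so far depends on $v$ except through its group.

\emph{Evaluating the recurrence.} First compute $\mu_i^\bot$ for $i=d,\dots,j$. Call a level $i$ \emph{special} if $i=j$ or $x_i$ is live. For each $l>j$, compute the product $U_{i+1}^\bot\cdots U_l^\bot$, where $i$ is the largest special level less than $l$. This needs one multiplication per level. Now let $v$ have level $l\ge j$. We get $\tilde\mu_l^v$ in constant time, from $N$ if $l=d$ and from $\mu_{l+1}^v=\mu_{l+1}^\bot$ otherwise. Since $U_i^v=U_i^\bot$ for $i\le l$, we reach $\mu_j^v$ by jumping from one special level to the next and applying the corrections. The cost for this group is $O(1)$, plus $O(1)$ for each match at a level at most $l$. Summing over the groups gives the stated bound. The set $\Out_{x_j}(w,v)$ is the support of $\mu_j^v$.

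\emph{Size of the numbers.} We truncate all numbers at $K=|M|+1$. For each $\theta\ge1$, having the same minimum with $\theta$ is a congruence for addition and multiplication on $\Ninf$. Subtracting one turns agreement up to $\theta$ into agreement up to $\theta-1$. Each final vector results from at most $|M|$ corrections, so it agrees with the true vector up to $1$. Hence it has the right support.
\end{proof}

With $j=0$, Lemma~\ref{lem:exact} identifies all definite answers, but it is too slow to be run after every tag.

\section{Constant update time}\label{sec:main}

By Lemma~\ref{lem:color}, the nodes that precede the topmost live node can be handled in constant time through their colors. For the nodes in its subtree we use a data structure that is prepared in advance.

\subsection{Data structure}

Let $x$ be a compared node, let $y$ be one of its partners, let $t=c(y)$, and let $1\le L\le|t|$. Consider streams whose root inherits the partners of $x$. A \emph{forecast of length $L$} for $(x,y)$ takes a number $0\le\ell<L$, a tag $\sigma$, and a set $A\subseteq\U$. Writing $u=t[1,\ell]$, it returns the following in constant time.
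\begin{itemize}
\item \textbf{Outcomes.} The sets $\Out(u,\bot)$ and $\Out(u\sigma,\bot)$.
\item \textbf{Profile.} The profile of the node closed by $\sigma$, if $\sigma$ is the closing tag.
\item \textbf{Match.} The topmost live node of $u\sigma$, if there is one, and the path of a partner with which it forms a live match.
\item \textbf{Answers.} A constant-delay iterator over the nodes $v$ of $u\sigma$ such that $\Out(u\sigma,v)\subseteq A$ and either $v$ is opened by $\sigma$ or $\Out(u,v)\not\subseteq A$.
\end{itemize}
Positions are relative to $t$, so the specification depends only on the paths and contents of the partners of $x$ and on the path of $y$. Queries do not modify a forecast. We prove the following in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:forecast}
Once $x$ has been opened, a forecast of length $L$ for $(x,y)$ can be built from the archive deterministically in time $O(L)$.
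\end{lemma}

The \emph{job} of $(x,y)$ builds forecasts of lengths $1,2,4,\dots$, and finally of length $|t|$, each in its own block of memory. By Lemma~\ref{lem:forecast}, there is a constant $B$ such that, for every $\ell<|t|$, the first $B(\ell+1)$ steps of the job complete a forecast of length greater than $\ell$. Jobs are suspended and resumed by the algorithm.

\subsection{Algorithm}

The algorithm maintains the stack and the archive. If some node is live, it also maintains the \emph{current match}, which is a live match $(X,Y)$ whose node $X$ is the topmost live node. The other live matches are not tracked. Finally, each node $z$ gets a \emph{representative} $\rep(z)\le z$ when it is opened.

Suppose that we have read $w$ and the next tag is $\sigma$. Let $x_j$ be the topmost live node of $w$, and let $j=d$ if there is none. Put
\[ A=\{o\in\U\mid\kappa_j^\bot(\{o\})\subseteq\Acc\},\quad S=\Out_{x_j}(w,\bot),\quad S'=\Out_{x_j}(w\sigma,\bot). \]
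By Lemma~\ref{lem:color}, the nodes that become definite answers are exactly
\begin{itemize}
\item[(a)] the members of the sets $C(j,\kappa)$ with $\kappa(S)\not\subseteq\Acc$ and $\kappa(S')\subseteq\Acc$, and
\item[(b)] the nodes $v\ge x_j$ such that $\Out_{x_j}(w\sigma,v)\subseteq A$ and either $v$ is opened by $\sigma$ or $\Out_{x_j}(w,v)\not\subseteq A$.
\end{itemize}

\emph{If $w$ has no live node}, we apply Lemma~\ref{lem:exact} to $w$ with $j=d$ and $M=\emptyset$. If $\sigma$ is the closing tag, then the profile of $x_d$ is empty and $\Out_{x_d}(w\sigma,v)=\{(s_d^v,\emptyset)\}$. If $\sigma$ opens a node, we apply Lemma~\ref{lem:exact} to $w\sigma$ with the same $j$, where $M$ pairs the new node with each of its partners. Any element of $M$ becomes the current match. All this takes constant time. It yields $S$ and $S'$, and it presents the set (b) as a union of groups.

\emph{If $w$ has the current match $(X,Y)$}, let $\ell=|w|-X$. Take the job of $\rep(X)$ and of its partner with the same path as $Y$. We query the latest forecast completed by this job with $\ell$, $\sigma$, and $A$, and we add $X$ to all returned positions. By locality, this yields $S$, $S'$, an iterator for (b), the profile of the node being closed, and the new current match.

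In both cases we return an iterator that runs through (a) and (b), and we update the stack and the archive. Then we do two more things, in which $(X,Y)$ denotes the \emph{new} current match.
\begin{itemize}
\item Suppose that $\sigma$ opened a node $z$. If $(X,Y)$ exists and $X<z$, set $\rep(z)=\rep(z-X+Y)$. Otherwise set $\rep(z)=z$.
\item If $(X,Y)$ exists, run $B$ more steps of the job of $(\rep(X),y)$ for each partner $y$ of $\rep(X)$.
\end{itemize}

The node $z-X+Y$ is the copy of $z$ inside $Y$. If $z$ is compared, then by locality its copy is compared too, and their partners have the same paths and contents. By induction the same holds for $z$ and $\rep(z)$. So a forecast for $\rep(X)$ is valid for $X$.

We still have to show that the forecast is long enough when it is queried. A node can stay live for a long time below another live node, and then become topmost in a single step. Below, \emph{time $\tau$} refers to the prefix of length $\tau$. We use two facts. First, a match $(x,y)$ that is live at time $\tau$ is live at all times from $x$ to $\tau$. Second, locality gives:
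\begin{quote}
$(*)$\quad If $(X,Y)$ and $(x,y)$ are live at time $\tau$ and $X<x$, then $X<y$. Moreover, with $\Delta=X-Y$, the pair $(x-\Delta,y-\Delta)$ is a live match at time $\tau-\Delta$.
\end{quote}

The representative of a node is defined through one particular match. The next lemma shows that every other match gives the same result.

\begin{lemma}\label{lem:rep}
If $z$ is a node and a match $(x,y)$ with $x<z$ is live at time $z$, then $\rep(z)=\rep(z-x+y)$.
\end{lemma}
\begin{proof}
We use induction on $z$. Let $(X,Y)$ be the current match at time $z$, so that $X\le x$. Put $\Delta=X-Y$ and $\Delta'=x-y$. By definition $\rep(z)=\rep(z-\Delta)$, so we need $\rep(z-\Delta)=\rep(z-\Delta')$.

Suppose that $X=x$. If $Y=y$, there is nothing to prove. Otherwise $Y$ and $y$ have the same base, so the earlier one is a partner of the later one. Their contents begin with the same open prefix of length $z-X$. Hence they form a live match at the later of the times $z-\Delta$ and $z-\Delta'$, and the induction hypothesis gives the equality.

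Suppose that $X<x$. By $(*)$ we have $X<y<z-\Delta'$, so $(X,Y)$ is live at time $z-\Delta'$. Also by $(*)$, the match $(x-\Delta,y-\Delta)$ is live at time $z-\Delta$. Applying the induction hypothesis to these two matches gives
\[ \rep(z-\Delta')=\rep(z-\Delta'-\Delta)=\rep(z-\Delta).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:ready}
If $x$ is live at time $x+\ell$, then by the end of the update at that time each job of $\rep(x)$ has been granted at least $B(\ell+1)$ steps.
\end{lemma}
\begin{proof}
We claim that whenever $x$ is live at time $x+k$, some node $x'\le x$ with $\rep(x')=\rep(x)$ is the topmost live node at time $x'+k$. We use induction on $x$. If $x$ itself is topmost, take $x'=x$. Otherwise let $(X,Y)$ be the current match at time $x+k$, and let $\Delta=X-Y$. This match is also live at time $x$, so $\rep(x)=\rep(x-\Delta)$ by Lemma~\ref{lem:rep}. By $(*)$, the node $x-\Delta$ is live at time $x-\Delta+k$, and the induction hypothesis applies to it.

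Apply the claim for $k=0,\dots,\ell$. The resulting times $x'+k$ are at most $x+\ell$. They are pairwise distinct, since a time determines its topmost live node $x'$ and hence $k$. At each of them, every job of $\rep(x)$ is granted $B$ steps.
\end{proof}

Lemmas~\ref{lem:rep} and~\ref{lem:ready} refer only to updates that have already been completed. So, by induction on the number of tags, every forecast has length greater than $\ell$ when it is queried with $\ell$, and every update is correct. An update takes constant time, including at most $|P|\cdot B$ steps of jobs. Its iterator runs through a constant number of disjoint sets, each with constant delay, and reads only data that never changes. A job reserves $O(L)$ registers for a forecast of length $L>1$ only after building one of length at least $L/2$, so the total memory is linear in the total time. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:forecast}.

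\section{Data structure implementation}\label{sec:ds}

We now prove Lemma~\ref{lem:forecast}. Throughout this section, the root inherits the partners of $x$.

\subsection{Intuition}

\paragraph{Exits}
A stream that has followed $t$ so far either follows it up to position $L$ or leaves it at some point. This gives $O(L)$ cases, and we apply Lemma~\ref{lem:exact} to each. We can afford this because a given match stays live in at most one of the cases, apart from the moment when its node is opened. The price of that case is at most the smaller of the heights of the two nodes, and these prices add up to $O(L)$.

\paragraph{Keys}
A deviation from $t$ can create many answers at once, and this can be so at many positions. We therefore keep these sets as gates. However, the iterator has to skip the nodes that were already reported while the stream followed $t$. We give each node a key, which is the last time at which it is still unreported, and enumerate only the members of a gate whose key is large enough.

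\subsection{Formal definition}

We use two published results. After linear-time preprocessing of a word over a fixed alphabet, the length of the longest common prefix of any two of its suffixes can be found in constant time~\cite{gusfield}. After linear-time preprocessing of a tree whose edges are given sorted by weight, a heaviest edge on the path between any two vertices can be found in constant time~\cite{dlw}. Both constructions are deterministic. The second gives the following lemma, whose proof follows the sidetrack idea of Eppstein~\cite{eppstein}.

\begin{lemma}\label{lem:threshold}
A union circuit of size $O(L)$ whose leaves have keys in $\{-1,\dots,L\}$ can be preprocessed in time $O(L)$ so that, given a gate $\Gamma$ and a number $\ell$, the members of $\Gamma$ with key at least $\ell$ can be enumerated with constant delay.
\end{lemma}
\begin{proof}
In a copy of the circuit, order the children of each gate so that the left child contains a largest key. Then $\first(\Gamma)$ has the largest key in $\Gamma$. The edges from gates to their left children form a forest. Give the edge leaving $\Gamma'$ the weight $\key(\first(\rgt(\Gamma')))$, sort the edges by counting sort, and preprocess the forest for heaviest-edge queries.

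The \emph{spine} of $\Gamma$ is the path from $\Gamma$ to $\first(\Gamma)$ in this forest. The set $\Gamma$ is the disjoint union of $\first(\Gamma)$ and of the sets $\rgt(\Gamma')$ for the union gates $\Gamma'$ on its spine. Call a path \emph{useful} if it has an edge of weight at least $\ell$. This can be tested in constant time.

If the key of $\first(\Gamma)$ is less than $\ell$, stop. Otherwise output $\first(\Gamma)$, and put the spine of $\Gamma$ on a work list if it is useful. While the list is nonempty, remove a path and find a heaviest edge on it, leaving a gate $\Gamma'$. Output $\first(\rgt(\Gamma'))$. Then add to the list the useful ones among the two remaining pieces of the path and the spine of $\rgt(\Gamma')$. Each round takes constant time and outputs a new node with key at least $\ell$. A path that is not useful accounts only for nodes with smaller keys, so no node is missed.
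\end{proof}

An \emph{exit} is either a \emph{deviation} $t[1,\ell]\,\sigma$ with $\ell<L$ and $\sigma\neq t[\ell+1]$, which has \emph{time} $\ell$, or the \emph{final exit} $t[1,L]$, which has time $L$. The forecast is built in three steps.

\paragraph{Step 1: attach matches to exits}
Consider a node $z$ of $t[1,L]$ and a partner $z'$ of $z$. Let $\lambda$ be the length of the longest common prefix of $t[z+1,L]$ and $c(z')$. For $z=0$ we compute $\lambda$ by direct comparison. For $z\neq0$, the word $c(z')$ is a factor of $t[1,L]$, so one longest-common-prefix query suffices. There are three cases.
\begin{itemize}
\item If $\lambda=|c(z')|$, then $z$ is closed in $t[1,L]$ and $c(z)=c(z')$. We do not attach the pair.
\item Otherwise, if $z+\lambda=L$, we attach $(z,z')$ to the final exit.
\item Otherwise we attach $(z,z')$ to the deviation $t[1,z+\lambda]\,\sigma$, where $\sigma$ is tag number $\lambda+1$ of $c(z')$.
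\end{itemize}
The first case gives the profiles of all nodes closed in $t[1,L]$. The live matches of the final exit are the pairs attached to it. For a deviation $u\sigma$ and an open node $z$ of $u$, the pair $(z,z')$ is attached to $u\sigma$ iff the part of $u\sigma$ after position $z$ is a prefix of $c(z')$. So if $\sigma$ closes a node, then the attached pairs of that node give its profile. The other attached pairs are exactly the live matches of $u\sigma$, except that a node opened by $\sigma$ also forms a live match with each of its partners.

\paragraph{Step 2: evaluate the exits}
For each exit $\xi$ we compute $\Out(\xi,\bot)$ and gates for the nonempty sets
\[ Z(\xi,S)=\{\,v \text{ a node of } t\mid v\le\text{time of }\xi,\ \Out(\xi,v)=S\,\}\qquad(S\subseteq\U). \]
If $\xi$ is a deviation whose last tag opens a node, we store the outcome set of that node separately.

To do so, we read $t[1,L]$ with a private stack and circuit. At each position we apply each deviating tag in turn, process the resulting exit, and undo the update, keeping all gates.

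Suppose first that $\xi$ is open. Let $j$ be the level of its topmost live node, or its depth if no node is live. Lemma~\ref{lem:exact} gives $\Out_{x_j}(\xi,v)$ for $v=\bot$ and for the groups of level at least $j$. Lemma~\ref{lem:color} then gives $\Out(\xi,v)$ for $v=\bot$, for these groups, and for the sets $C(j,\kappa)$. Together these sets partition the nodes of $\xi$, so we obtain the gates $Z(\xi,S)$ with at most one union per set. A node opened by a deviating tag is alone in its group, and we leave that group out.

If $\xi$ is a content, we use the stack as it is before the last tag. The members of $G(0,q)$ have the single outcome $(q,e)$, where $e$ is the profile of the root found in Step~1. For $\bot$ the outcome is $(s_0^\bot,e)$.

\paragraph{Step 3: compute the keys}
For each $A\subseteq\U$ and each node $v$ of $t[1,L]$, let $\key_A(v)$ be the largest time of an exit $\xi$ such that $v\in Z(\xi,S)$ for some $S\not\subseteq A$. If there is no such exit, let $\key_A(v)=-1$. To compute the keys, label each of these gates $Z(\xi,S)$ with the time of $\xi$, and pass maxima from gates to their children in reverse order of creation. Then list the nodes by key and apply the preprocessing of Lemma~\ref{lem:threshold}. Finally, for each $\ell\le L$, compute the union of the sets $\Out(\xi,\bot)$ over the exits of time at least $\ell$.

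\subsection{Proof of correctness}

Let $\ell\le L$. A content extends $t[1,\ell]$ iff it extends some exit of time at least $\ell$. Hence, for $v=\bot$ and for every node $v\le\ell$,
\begin{equation}\label{eq:union}
\Out(t[1,\ell],v)=\bigcup_{\xi\text{ of time}\ \ge\ell}\Out(\xi,v).
\end{equation}
In particular, for every node $v\le\ell$,
\begin{equation}\label{eq:key}
\Out(t[1,\ell],v)\not\subseteq A\iff\key_A(v)\ge\ell .
\end{equation}
Note also that $\key_A(v)$ is either $-1$ or at least $v$. Now consider a query $(\ell,\sigma,A)$, and let $u=t[1,\ell]$.

Suppose that $\sigma=t[\ell+1]$. Both outcome sets were computed in Step~3, by~\eqref{eq:union}, and the profile was computed in Step~1. The root stays live with partner $y$, unless $u\sigma=t$, in which case no node is live. By~\eqref{eq:key}, the answers are the nodes with key exactly $\ell$, together with $\ell+1$ if this is a node and its key is $-1$.

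Suppose that $\xi=u\sigma$ is a deviation. The outcome sets come from Steps~2 and~3, and the profile and the match come from Step~1. By~\eqref{eq:key}, the answers among the nodes of $u$ are the members of the gates $Z(\xi,S)$ with $S\subseteq A$ whose key is at least $\ell$. These gates are disjoint and their number is constant, so Lemma~\ref{lem:threshold} provides the iterator. A node opened by $\sigma$ is added if its stored outcome set is contained in $A$.

\medskip\noindent\textit{Complexity analysis.}
There are $O(L)$ exits and $O(L)$ pairs, so Step~1 takes time $O(L)$. Step~3 takes time linear in $L$ and the size of the circuit, and this size is bounded by the time spent in Step~2.

By Lemma~\ref{lem:exact} and the choice of $j$, Step~2 spends constant time per exit, plus time $O(D+1)$ for each attached pair $(z,z')$. Here $D$ is the number of open proper descendants of $z$ in $t[1,z+\lambda]$. The at most $|P|$ pairs with $z=0$ cost $O(L)$ in total.

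For the other pairs, measure heights in the tree formed by the nodes of $t[1,L]$. The contents of $z$ and $z'$ share their first $\lambda$ tags, so both nodes have height at least $D$. Choose a tallest child for each inner node, and call all other children \emph{short}. From each short node, follow the chosen children down to a leaf. These paths are pairwise disjoint, as in the long-path decomposition~\cite{bfc}, so the heights of all short nodes add up to at most $L$.

The nodes $z$ and $z'$ lie in the subtrees of two different children of their lowest common ancestor. At least one of these children is short, and its height is at least $D$. Charge the pair to that child. The base of the pair is among the $m$ nearest proper ancestors of the child, so each short node is charged at most $m|P|^2$ times. The numbers $D$ therefore add up to at most $m|P|^2L$. This proves Lemma~\ref{lem:forecast}, and with it Theorem~\ref{thm:main}.

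\section{Lower bounds}\label{sec:lower}

We prove the three parts of Theorem~\ref{thm:lower}. In the first two, the query is $\varphi(x)=\neg\psi$ for a sentence $\psi$. An earliest algorithm has then reported some answer by the end of a nonempty prefix $w$ iff $w$ cannot be completed to a model of $\psi$.

\paragraph{Dropping (N1)}
We adapt the known encoding of grids by equalities between cousins; see~\cite[Chapter~4]{tata} for the undecidability of such constraints. Consider a finite set of tiles with horizontal and vertical compatibility relations and with subsets $\mathsf{Right}$ and $\mathsf{Top}$. A tiled rectangle is \emph{valid} if neighbors are compatible, the tiles from $\mathsf{Right}$ are exactly those in the last column, and the tiles from $\mathsf{Top}$ are exactly those in the top row. The usual simulation of a universal Turing machine~\cite{veb} gives a fixed tile set for which it is undecidable whether a given word $t_1\cdots t_n$ begins the bottom row of a valid rectangle. We may assume that horizontally compatible tiles agree on membership in $\mathsf{Top}$, and vertically compatible tiles agree on membership in $\mathsf{Right}$.

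Let $r$ be the first root of the forest, and call the nodes $r.u$ with $u\in\{\mathsf h,\mathsf v\}^*$ \emph{cells}. The sentence $\psi$ says the following about every cell $x$.
\begin{itemize}
\item Its children are a leaf labeled by a tile, then an $\mathsf h$-child iff this tile is not in $\mathsf{Right}$, and then a $\mathsf v$-child iff it is not in $\mathsf{Top}$.
\item Its tile is horizontally compatible with that of $x.\mathsf h$ and vertically compatible with that of $x.\mathsf v$, whenever these exist.
\item If both $x.\mathsf h$ and $x.\mathsf v$ exist, then $x.\mathsf{hv}\approx x.\mathsf{vh}$.
\end{itemize}
The unfolding of a valid rectangle from its bottom left corner satisfies $\psi$. Conversely, take a model of $\psi$. If $x.\mathsf{hv}$ or $x.\mathsf{vh}$ exists, then by the assumption on tiles $x$ has both children, so both nodes exist and have the same content. Swapping two adjacent letters of $u$ thus preserves the existence and the content of $r.u$. Hence the tile of $r.u$ depends only on the numbers of letters $\mathsf h$ and $\mathsf v$ in $u$. This defines a compatible tiling of a finite downward closed subset of $\mathbb N^2$. Membership in $\mathsf{Right}$ is constant along columns and membership in $\mathsf{Top}$ is constant along rows, so the tiling is a valid rectangle. Consequently, the prefix
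\[ \mathsf h\langle\,t_1\langle\rangle\;\mathsf h\langle\,t_2\langle\rangle\;\cdots\;\mathsf h\langle\,t_n\langle\rangle \]
can be completed to a model of $\psi$ iff $t_1\cdots t_n$ begins the bottom row of a valid rectangle. An earliest algorithm would decide this.

\paragraph{Dropping (N2)}
Let $P_k=\{\mathsf u,\mathsf v\}\cup\{\mathsf z_i,\mathsf{nz}_i\mid1\le i\le k\}$. The only nonempty proper prefix of a path is $\mathsf n$, and no path ends with $\mathsf n$, so (N1) holds. Let $r$ be the first root and call $r,r.\mathsf n,r.\mathsf{nn},\dots$ the \emph{chain}. The sentence $\psi$ says that
\begin{itemize}
\item the children of each chain node are labeled $\mathsf u,\mathsf v$, optionally $\mathsf n$, and $\mathsf z_1,\dots,\mathsf z_k$, in this order;
\item $x.\mathsf z_i\approx x.\mathsf{nz}_i$ for all $i$ and all chain nodes $x$ except the last;
\item for all $i<j$, some chain node $x$ has $x.\mathsf u\approx x.\mathsf z_i$ and $x.\mathsf v\approx x.\mathsf z_j$.
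\end{itemize}
Take a loopless graph with $V$ vertices and at least one edge. Write each vertex $\alpha$ in binary as a forest $\bar\alpha$ of leaves. Stream $\mathsf n\langle\,\mathsf u\langle\bar\alpha\rangle\,\mathsf v\langle\bar\beta\rangle$ for every ordered pair $(\alpha,\beta)$ of adjacent vertices, and then stream $\mathsf z_1\langle$. The last tag prevents the chain from growing in any model of $\psi$. A completion satisfying $\psi$ amounts to a choice of $k$ contents, shared by all chain nodes, that encode pairwise adjacent vertices. So it exists iff the graph has a $k$-clique. The prefix has length $O(V^2\log V)$, which gives the stated running time.

If one exponent worked for all $k$, the standard reduction to $k$-clique would solve $3$-colorability of $n$-vertex graphs in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$. This contradicts the exponential time hypothesis~\cite[Chapter~14]{cygan}. The same argument applies to the absolute references of JSONPath: omit the second condition, and compare $x.\mathsf u$ and $x.\mathsf v$ directly with $r.\mathsf z_i$ and $r.\mathsf z_j$.

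\paragraph{Memory}
In the augmented index problem, Alice holds bits $s_1,\dots,s_n$, and Bob holds $i$ and $s_1,\dots,s_{i-1}$. A single message from Alice that lets Bob find $s_i$ with probability $2/3$ needs $\Omega(n)$ bits~\cite{mnsw}. Alice runs the algorithm on
\[ a\langle\;a\langle\,s_1\langle\rangle\cdots s_n\langle\rangle\,\rangle \]
and sends its memory. Bob continues with $b\langle\,s_1\langle\rangle\cdots s_{i-1}\langle\rangle\,0\langle$. Node $1$ becomes a definite answer to $\neg(x.a\approx x.b)$ at the last of these tags iff $s_i=1$. This completes the proof of Theorem~\ref{thm:lower}.

In this example at most three nodes are undecided at any time. The space bound of~\cite{gmmp}, which is linear in the depth and the number of undecided nodes, therefore cannot be extended to equality tests.

\section{Related work}\label{sec:related}

Earliest evaluation of regular tree queries was studied by Berlea~\cite{berlea}, by Gauwin, Niehren, and Tison~\cite{gnt}, and by Al Serhali and Niehren~\cite{an}. In these algorithms the time per tag can grow with the number of pending nodes. Mu\~noz and Riveros~\cite{mr} obtain constant update time for MSO queries, but not earliest output. The closest work is that of Gienieczko et al.~\cite{gmmp}, which obtains both. We take the setting from that paper, as well as the idea of grouping pending nodes by finitely many colors. Representing sets of answers by circuits is standard in enumeration~\cite{abjm,mr}. All these results concern regular queries. For $P=\emptyset$, Theorem~\ref{thm:main} recovers the time bounds of~\cite{gmmp}, though not its space bound.

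Bogaert and Tison~\cite{bt} proved that emptiness and finiteness are decidable for tree automata with tests between siblings, and Lemma~\ref{lem:count} builds on their counting approach. Larger decidable classes are given by Bargu\~n\'o et al.~\cite{bcgjv}, and satisfiability of JSON queries with subtree equality is studied by Bourhis et al.~\cite{brsv}. Undecidability for deeper tests goes back to Mongy and, for cousins, to Tommasi; see~\cite{tata}. The first part of Theorem~\ref{thm:lower} restates this phenomenon for a fixed query and a varying prefix. These works address static questions and do not bound the time per tag.

When the whole document is available, all equal subtrees can be identified in linear time~\cite{dst}. So every query in $\MSO[P]$, for any finite $P$, can be evaluated offline in linear time, and the first two lower bounds are caused by the earliest requirement. Boja\'nczyk and Parys~\cite{bp} give linear-time offline evaluation for XPath with comparisons of data values. Spreading a computation over future input symbols is a classical device in real-time string matching~\cite{galil}. To our knowledge, the linear-time construction of forecasts and their sharing between nested comparisons are new.

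\section{Conclusions}\label{sec:concl}

Subtree equality along non-overlapping paths can be added to MSO without losing earliest answers, determinism, or constant worst-case update time. It does cost linear memory, and each of the two kinds of overlap can destroy the result.

Theorem~\ref{thm:lower} shows that conditions (N1) and (N2) cannot be removed, but it does not show that every overlapping set of paths is hard. A classification of all finite sets of paths remains open.

We have used the ordered trees of~\cite{gmmp}, whereas the JSONPath standard ignores the order of object members when it compares objects. An unfinished copy then has many possible continuations instead of one, so forecasts do not apply as they stand. The same difficulty arises when a node is compared with all its earlier siblings, as in the \texttt{uniqueItems} constraint of JSON Schema. We do not know whether constant update time is possible in these two cases.

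\end{document}
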